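\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Xs}{\mathcal{X}^{\rm s}}
\newcommand{\Xtc}{\mathcal{X}^{\rm tc}}
\newcommand{\Ltc}{\mathcal{L}^{\rm tc}}
\newcommand{\Xst}{\mathcal{X}^{\rm st}}
\DeclareMathOperator{\DF}{DF}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\coeff}{coeff}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
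\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}

\begin{document}

\title{A direct construction of special degenerations\\ of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Li and Xu proved that a polarized family over a curve with $\Q$-Fano general
fiber can be replaced, after a base change, by a family all of whose fibers are
$\Q$-Fano, and that this strictly lowers the normalized Donaldson--Futaki
invariant unless the family was of that kind already. We give a short proof. The
new family is a normalized base change of the log canonical model of one log
smooth pair. The section ring of this model contains that of the given family,
and the inequality and its equality case are read off from this inclusion. We use
no semistable reduction, and we do not follow any invariant along a minimal model
program.
\end{abstract}

\tableofcontents
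\bigskip

This paper has two parts. Part~\ref{part1} reproves the main theorem of
\cite{LX14} on families of Fano varieties over a proper curve.
Part~\ref{part2} checks that the construction respects a $\Gm$-action, and so
recovers the solution, also due to Li and Xu, of Tian's conjecture on special
test configurations. The ground field $k$ is algebraically closed of
characteristic $0$.

\part{Families of Fano Varieties}\label{part1}

\section{Introduction: main results}

\subsection{Special degenerations of Fano varieties}

A \emph{$\Q$-Fano variety} is a projective klt variety with ample anticanonical
divisor. A family of such varieties over a punctured curve has many fillings,
and most of them are badly singular. One would like to improve the singularities
of a filling while keeping control of its Donaldson--Futaki invariant.

\begin{defn}
Let $\cX\to C$ be a flat projective morphism from a normal variety to a smooth
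proper curve, and let $\cL$ be a relatively ample $\Q$-line bundle. We say that
$(\cX,\cL)\to C$ is a \emph{polarized generic $\Q$-Fano family}, with
non-degenerate fibers over a dense open set $C^*\subset C$, if $\cX_t$ is a klt
variety for all $t\in C^*$ and $\cL\sim_{\Q,C^*}-K_{\cX}$ on
$\cX^*=\cX\times_CC^*$. It is a \emph{$\Q$-Fano family} if this holds with
$C^*=C$.
\end{defn}

\begin{defn}
Let $n$ be the dimension of the fibers and $V=(-K_{\cX_t})^n$ for $t\in C^*$.
The \emph{Donaldson--Futaki invariant} is\footnote{The factor $n$ in front of
$\cL^{n+1}$ is omitted by a misprint in Definition~2 of the arXiv text of
\cite{LX14}. Formula \eqref{e-DF} is the one derived there in the proof of
Proposition~6.}
\begin{equation}\label{e-DF}
\DF(\cX/C,\cL)=\frac{n\,\cL^{n+1}+(n+1)\,K_{\cX/C}\cdot\cL^n}{2(n+1)V}.
\end{equation}
\end{defn}

Adding $c\,\cX_t$ to $\cL$ changes the two terms of the numerator by
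$\pm n(n+1)cV$. Hence $\DF$ depends only on the $\sim_{\Q,C}$ class of $\cL$.

\begin{thm}[{Li--Xu \cite[Theorem 1]{LX14}}]\label{main}
Let $(\cX,\cL)\to C$ be a polarized generic $\Q$-Fano family with non-degenerate
fibers over $C^*$. One can construct a finite morphism $\phi:C'\to C$ of smooth
curves and a $\Q$-Fano family $(\Xs,-K_{\Xs})\to C'$, isomorphic to
$(\cX,\cL)\times_CC'$ over $\phi^{-1}(C^*)$, such that
\[
\DF(\Xs/C',-K_{\Xs})\le\deg(\phi)\cdot\DF(\cX/C,\cL),
\]
and such that equality holds only if $(\cX,\cL)\to C$ is a $\Q$-Fano family.
\end{thm}

The proof in \cite{LX14} passes through a chain of models. It starts with a
semistable reduction and a log canonical modification. An MMP with scaling then
leads to an anticanonical model. A second semistable reduction and a further MMP
give $\Xs$, which is compared with the previous model by extracting a divisor.
Each stage has its own inequality and its own equality case.
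Berman--Boucksom--Jonsson \cite{BBJ} and Fujita \cite[Section 3]{Fuj19} showed
that the Ding invariant also decreases along this chain. The later treatments
that we know, such as \cite{BLZ22} and \cite[Section 2.3]{Xu25}, keep the chain.

We replace it by a single model. Besides resolution of singularities and textbook
facts on plt pairs, we quote only the existence of the log canonical model of a
klt pair of log general type \cite{BCHM}. The earlier proofs also depend on that
theorem. We apply it once, to a log smooth pair, and we use no result of
\cite{LX14}.

\subsection{Outline of the proof}

Put $S=C\setminus C^*$ and $\cX_S=\sum_{t\in S}\cX_t$, and similarly for other
models. We write $R(\cX/C,\cL)$ for the relative section ring, whose homogeneous
elements we regard as rational functions (see Section~\ref{ss-notation}).

\medskip
\noindent{\bf Step 1.}
Over each $t\in S$ we choose a divisor $E_t$ computing the log canonical
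threshold of $\cX_t$ with respect to $(\cX,-B)$, where $B=K_{\cX/C}+\cL$. Then
we form the ring of those sections of multiples of $\cL$ over $C^*$ which have
no pole along the $E_t$. It visibly contains $R(\cX/C,\cL)$. For a suitable
choice of the $E_t$ it is a log canonical ring, and its $\Proj$ is the following
model.

\begin{thm}\label{t-model}
In the setting of Theorem~\ref{main}, one can choose the $\Q$-divisor $\cL$ in
its $\sim_{\Q,C}$ class, and find a normal variety $\cZ$ projective over $C$
with a relatively ample $\Q$-divisor $\cM$, so that $(\cZ,\cM)$ coincides with
$(\cX,\cL)$ over $C^*$ and the following hold.
\begin{enumerate}
\item[\rm(1)] The divisor $B=K_{\cX/C}+\cL$ is supported on $\cX_S$, and
$B\ge\cX_S-\red\cX_S\ge0$.
\item[\rm(2)] The fibers of $\cZ$ are irreducible, $(\cZ,\red\cZ_S)$ is plt, and
$K_{\cZ/C}+\cM=\cZ_S-\red\cZ_S$.
\item[\rm(3)] $R(\cX/C,\cL)\subset R(\cZ/C,\cM)$.
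\end{enumerate}
\end{thm}

\noindent{\bf Step 2.}
The inclusion (3) compares the top self-intersections.

\begin{prop}\label{p-volume}
In Theorem~\ref{t-model} we have $\cL^{n+1}\le\cM^{n+1}$. If equality holds,
then $\cX\dashrightarrow\cZ$ is an isomorphism.
\end{prop}

\noindent{\bf Step 3.}
A cyclic cover of $C$ removes the multiplicities of the fibers.

\begin{prop}\label{p-base}
Let $d$ be the least common multiple of the multiplicities of the fibers of
$\cZ$. There is a morphism $\phi:C'\to C$ of degree $d$ such that the
normalization $\Xs$ of $\cZ\times_CC'$ is a $\Q$-Fano family, equal to
$\cZ\times_CC'$ over $\phi^{-1}(C^*)$, and $-K_{\Xs/C'}$ is the pullback of
$\cM$.
\end{prop}

Theorem~\ref{main} then follows from the identity
\begin{equation}\label{e-identity}
\DF(\cX/C,\cL)-\frac1d\DF(\Xs/C',-K_{\Xs})
=\frac{B\cdot\cL^n}{2V}+\frac{\cM^{n+1}-\cL^{n+1}}{2(n+1)V},
\end{equation}
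in which both terms on the right are non-negative.

\medskip
Several ingredients are borrowed. The threshold in Step~1 and the sign of
$B\cdot\cL^n$ come from Berman's comparison of the Donaldson--Futaki and Ding
invariants \cite{Ber16}. Perturbing a polarization to single out one divisor is
Kawamata--Shokurov tie-breaking. Li and Xu use it to produce a $\Q$-Fano filling
in \cite[Theorem 6]{LX14}, and Step~2 is a variant of their volume comparison
\cite[Proposition 5]{LX14}. They also point out in \cite[Section 1.2]{LX14} that
one perturbed MMP is enough for K-semistability; their three stages serve to
remove the error caused by the perturbation. Our observation is that, with the
right choice of $E_t$, the two ends can be compared directly, and the
perturbation never enters the estimate.

The bound on poles in Lemma~\ref{l-poles} is an Izumi-type estimate in the style
of \cite[Section 6]{BFJ16}, proved by the computation behind Zariski's lemma. It
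takes the place of the results of \cite{Lai11} used in \cite{LX14}. Log canonical
places are used in related ways in the local theory of Koll\'ar components
\cite{LX20}, in Zhuang's description of special divisors (see
\cite[Section 4]{Xu21}), and in the replacement of a K-unstable fiber in
\cite{BLXZ25}.

Section~\ref{s-prelim} lists the results we quote. Sections~\ref{s-model},
\ref{s-volume} and \ref{s-base} carry out the three steps, and
Section~\ref{s-proof} concludes.

\section{Section rings and birational models}\label{s-prelim}

\subsection{Notation and conventions}\label{ss-notation}

Our terminology is that of \cite{KM98}. Divisors have rational coefficients, and
$D\sim_{\Q,C}D'$ means that $D-D'$ is a $\Q$-linear combination of principal
divisors and fibers. We fix rational top forms on $\cX$ and $C$, and use them to
define the canonical divisors of all birational models and finite covers. Every
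normal model below has connected general fiber, so all its fibers are connected
by Stein factorization.

Let $D$ be a divisor on a normal variety $Y$ projective over $C$. We denote by
$R(Y/C,D)=\bigoplus_{m\ge0}R_m$ the graded $\cO_C$-algebra with
\[
R_m(U)=\{h\in k(Y)^\times:\ \dv(h)+mD\ge0\text{ over }U\}\cup\{0\}.
\]
If $D$ is ample over $C$, then $Y=\Proj R(Y/C,D)$, and $R_m$ generates
$\cO_Y(mD)$ for sufficiently divisible $m$. If $D$ is $\Q$-Cartier, $p:W\to Y$
is a projective birational morphism with $W$ normal, and $F\ge0$ is
$p$-exceptional, then
\begin{equation}\label{e-exc}
R(W/C,\,p^*D+F)=R(Y/C,D),
\end{equation}
since pushforward and pullback preserve effectivity.

\subsection{Log canonical models and plt pairs}

\begin{thm}[{\cite[Theorem 1.2(2)]{BCHM}}]\label{t-bchm}
Let $(Y,\Theta)$ be a klt pair, projective over $C$, with $K_Y+\Theta$ big over
$C$. Then it has a log canonical model over $C$. That is, there are a normal
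variety $Z$ projective over $C$ and a birational map $\psi:Y\dashrightarrow Z$
over $C$ such that $\psi^{-1}$ contracts no divisor, $K_Z+\psi_*\Theta$ is ample
over $C$, and on a common resolution $p:W\to Y$, $q:W\to Z$ the divisor
\[
p^*(K_Y+\Theta)-q^*(K_Z+\psi_*\Theta)
\]
is effective and $q$-exceptional.
\end{thm}

We also use three standard facts.
\begin{enumerate}
\item[(P1)] Let $D$ be a normal Cartier divisor on a normal variety $Y$ with
$K_Y$ $\Q$-Cartier. Then $(Y,D)$ is plt near $D$ if and only if $D$ is klt
\cite[5.50]{KM98}.
\item[(P2)] If $(Y,D)$ is plt and $D$ is reduced, then $D$ is normal
\cite[5.51]{KM98}.
\item[(P3)] If $\nu:Y'\to Y$ is a finite surjective morphism of normal
varieties, $K_{Y'}+D'=\nu^*(K_Y+D)$ and $(Y,D)$ is plt, then $(Y',D')$ is plt
\cite[5.20]{KM98}.
\end{enumerate}
By (P1), the variety $\cX^*$ in Theorem~\ref{main} is klt.

\section{Construction of the plt model}\label{s-model}

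In this section we prove Theorem~\ref{t-model}.

\subsection{Normalizing the polarization}\label{ss-normalize}

Since $K_{\cX/C}+\cL\sim_{\Q,C^*}0$ on $\cX^*$, we can choose the divisor $\cL$
in its $\sim_{\Q,C}$ class so that $B=K_{\cX/C}+\cL$ is supported on $\cX_S$.
The divisor $B$ need not be $\Q$-Cartier.

By resolution of singularities, there is a composite $\pi:\cY\to\cX$ of blow-ups
with centers over $\Sing\cX\cup\Supp\cX_S$ such that $\cY$ is smooth and the
reduced preimage $T$ of this set is a simple normal crossing divisor. As $\cX$
is normal, $T$ is $\pi$-exceptional over $C^*$. Put $L=\pi^*\cL$ and define
$\Delta$ by the equality of divisors
\begin{equation}\label{e-Delta}
K_{\cY/C}+\Delta+L=\cY_S.
\end{equation}
Over $C^*$ this says $K_\cY+\Delta=\pi^*K_\cX$. So $\Delta$ is supported on $T$,
and its coefficients over $C^*$ are less than $1$ because $\cX^*$ is klt.

Adding $c\,\cX_t$ to $\cL$ subtracts $c\,\cY_t$ from $\Delta$. With a suitable
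$c\in\Q$ for each $t\in S$ we may therefore assume that
\begin{equation}\label{e-norm}
\text{the largest coefficient of $\Delta$ along a component of $\cY_t$ is $1$.}
\end{equation}
This fixes $\cL$. Pushing \eqref{e-Delta} forward gives
$B=\cX_S-\pi_*\Delta\ge\cX_S-\red\cX_S$, which is Theorem~\ref{t-model}(1).

\subsection{Choosing one component in each fiber}

\begin{lem}\label{l-tie}
For each $t\in S$ one can choose a component $E_t$ of $\cY_t$ with coefficient
$1$ in $\Delta$ so that the following holds. Put $E=\sum_{t\in S}E_t$ and
$T'=T-E$. There is a divisor $A$ supported on $T'$ such that $L-A$ is ample over
$C$ and the coefficients of $\Delta+A$ along $T'$ are less than $1$.
\end{lem}

\begin{proof}
Since $\pi$ is a composite of blow-ups, some divisor supported on $T$ is
$\pi$-ample. Hence $L-A_0$ is ample over $C$ for some $A_0$ supported on $T$.
Let $I_t$ be the set of components of $\cY_t$ with coefficient $1$ in $\Delta$.
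It is not empty by \eqref{e-norm}. Ampleness is an open condition, so we can
perturb $A_0$ until, for each $t\in S$, the ratios
\[
\coeff_F(A_0)/\coeff_F(\cY_t),\qquad F\in I_t,
\]
are distinct. Let $E_t\in I_t$ have the largest ratio. After subtracting a
multiple of $\cY_t$ from $A_0$, its coefficient is zero along $E_t$ and negative
along the other members of $I_t$.

Now along each component of $T'$, either $\Delta$ has coefficient less than $1$,
or it has coefficient $1$ and $A_0$ has negative coefficient. So
$A=\epsilon A_0$ works for small rational $\epsilon>0$; note that
$L-A=(1-\epsilon)L+\epsilon(L-A_0)$ is ample over $C$.
\end{proof}

Fix a rational number $b\in(0,1)$ larger than all coefficients of $\Delta+A$
along $T'$, and set
\[
\Gamma=E+bT',\qquad N=\Gamma-\Delta-A.
\]
Then $N\ge0$, $\Supp N=T'$, and \eqref{e-Delta} gives
\begin{equation}\label{e-N}
K_\cY+\Gamma+(L-A)\sim_{\Q,C}N.
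\end{equation}

\subsection{Bounding the poles}

The rings $R(\cY/C,L+\lambda N)$ increase with $\lambda\ge0$. We show that they
stabilize.

\begin{lem}\label{l-poles}
There is a rational $\lambda_0\ge0$ such that
$R(\cY/C,L+\lambda N)=R(\cY/C,L+\lambda_0N)$ for all $\lambda\ge\lambda_0$.
\end{lem}

\begin{proof}
Let $D=L+\frac1m\dv(h)$, and suppose that $D+\lambda N\ge0$ over an open set
$U\subset C$ for some $\lambda\ge0$. Over $U$ the negative part of $D$ is
supported on $\Supp N$. It suffices to bound its coefficients independently of
$h$, $m$, $U$ and $\lambda$.

Over $U\cap C^*$ the divisor $N$ is $\pi$-exceptional, so $D\ge0$ there by
\eqref{e-exc}. Fix $t\in U\cap S$. Write $\cY_t=F_0+\dots+F_r$, where the $F_i$
are the distinct components taken with their multiplicities and
$\Supp F_0=E_t$. Let $P=\sum x_iF_i\ge0$ be the negative part of $D$ near
$\cY_t$. Then $x_0=0$. Near $\cY_t$, the divisor $D+P$ is effective and shares
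no component with $P$. Thus, for a fixed ample divisor $H$ on $\cY$,
\[
0\le(D+P)\cdot P\cdot H^{n-1}=L\cdot P\cdot H^{n-1}+P^2\cdot H^{n-1}.
\]
Put $c_{ij}=F_i\cdot F_j\cdot H^{n-1}$. Since
$\sum_jc_{ij}=F_i\cdot\cY_t\cdot H^{n-1}=0$, this inequality reads
\[
\sum_{i<j}c_{ij}(x_i-x_j)^2\le\sum_ix_i\,(L\cdot F_i\cdot H^{n-1}).
\]
For $i\ne j$ we have $c_{ij}\ge0$, with strict inequality when $F_i$ meets
$F_j$. As $\cY_t$ is connected, the left side is a positive definite quadratic
form on the space $\{x_0=0\}$. The right side is linear. Hence $(x_i)$ lies in a
bounded set that depends only on $\cY$, $L$, $H$ and $E_t$. Since $S$ is finite,
the lemma follows.
\end{proof}

\subsection{The log canonical model}

\begin{proof}[Completion of the proof of Theorem~\ref{t-model}]
Fix a rational $\lambda>\lambda_0$. The divisor $(L-A)+\lambda^{-1}L$ is ample
over $C$. By Bertini's theorem it is $\sim_{\Q,C}$ to an effective divisor $G$
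such that $\Theta=\Gamma+G$ has simple normal crossing support and
$\lfloor\Theta\rfloor=E$, with no $E_t$ contained in $G$. The $E_t$ are
disjoint, so $(\cY,\Theta)$ is plt. By \eqref{e-N},
\[
\lambda(K_\cY+\Theta)\sim_{\Q,C}L+\lambda N,
\]
which is big over $C$.

Every component of $\cY_S$ occurs in $\Theta$, so $(\cY,\Theta-\delta\cY_S)$ is
a klt pair for small rational $\delta>0$. Let $\psi:\cY\dashrightarrow\cZ$ be
its log canonical model over $C$. Since $\cY_S$ is pulled back from $C$, the
conclusions of Theorem~\ref{t-bchm} hold for $\Theta$ as well. Therefore
$\cM=\psi_*(L+\lambda N)$ is ample over $C$, and by \eqref{e-exc}
\begin{equation}\label{e-rings}
R(\cZ/C,\cM)=R(\cY/C,L+\lambda N)\supset R(\cY/C,L)=R(\cX/C,\cL).
\end{equation}
This is (3). Over $C^*$ the divisor $N$ is $\pi$-exceptional, so the inclusion
is an equality there. Taking $\Proj$ identifies $(\cZ,\cM)$ with $(\cX,\cL)$
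over $C^*$.

It remains to prove (2). By Lemma~\ref{l-poles}, each local section $h$ of
degree $m$ of $R(\cZ/C,\cM)$ satisfies
\[
\dv(h)+m\cM\ge m(\lambda-\lambda_0)\,\psi_*N.
\]
For sufficiently divisible $m$ these sections generate $\cO_\cZ(m\cM)$. Hence
$\psi_*N=0$; that is, $\psi$ contracts every component of $T'$. Let $t\in S$.
Every component of $\cZ_t$ is the transform of a component of $\cY_t$, and only
$E_t$ is left. So $E_t$ is not contracted, $\cZ_t$ is irreducible, and
\[
\psi_*\Delta=\psi_*E=\red\cZ_S,\qquad\psi_*L=\cM.
\]
Pushing \eqref{e-Delta} forward now gives $K_{\cZ/C}+\cM=\cZ_S-\red\cZ_S$. In
particular $K_\cZ+\red\cZ_S$ is $\Q$-Cartier. For a prime divisor $F$
exceptional over $\cZ$, the discrepancies satisfy
\[
a(F,\cZ,\red\cZ_S)\ge a(F,\cZ,\psi_*\Theta)\ge a(F,\cY,\Theta)>-1.
\]
The first inequality holds as $\psi_*\Theta\ge\red\cZ_S$, the second by
Theorem~\ref{t-bchm}, and the third because $(\cY,\Theta)$ is plt and $F$ is
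none of the $E_t$. Thus $(\cZ,\red\cZ_S)$ is plt.
\end{proof}

\section{Comparison of intersection numbers}\label{s-volume}

\begin{proof}[Proof of Proposition~\ref{p-volume}]
Let $p:W\to\cX$ and $q:W\to\cZ$ be a common resolution, and put
$D=q^*\cM-p^*\cL$. This divisor is supported over $S$.

We claim that $D\ge0$. Let $F$ be a component of $W_t$. For sufficiently
divisible $m$ there is a section $h$ of degree $m$ of $R(\cX/C,\cL)$, defined
near $t$, such that $\dv(h)+mp^*\cL$ has coefficient $0$ along $F$. By
Theorem~\ref{t-model}(3), $\dv(h)+mq^*\cM\ge0$ near $W_t$. Subtracting gives
$\coeff_F(D)\ge0$.

Both $p^*\cL$ and $q^*\cM$ are nef on each component of $D$. Therefore
\[
\cM^{n+1}-\cL^{n+1}=\sum_{i=0}^nD\cdot(p^*\cL)^i\cdot(q^*\cM)^{n-i}
\ \ge\ D\cdot(p^*\cL)^n=p_*D\cdot\cL^n\ \ge\ 0.
\]
If the left side vanishes, then $p_*D=0$, because $\cL$ is ample on the fibers.
So $D$ is effective and $p$-exceptional, and \eqref{e-exc} gives
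$R(\cZ/C,\cM)=R(\cX/C,\cL)$. Taking $\Proj$, we get $\cX\cong\cZ$.
\end{proof}

\section{Base change}\label{s-base}

\begin{proof}[Proof of Proposition~\ref{p-base}]
For $t\in S$ write $\cZ_t=m_t\red\cZ_t$. Choose $u\in k(C)^\times$ with a simple
zero at each point of $S$, and let $\phi:C'\to C$ be the cover obtained by
adjoining $s=u^{1/d}$. It has degree $d$. Over each $t\in S$ lies one point
$t'$, and $s$ is a local parameter there. Let $\nu:\Xs\to\cZ$ be the induced
finite morphism. Over $\phi^{-1}(C^*)$ the product $\cZ\times_CC'$ is flat over
a smooth curve with $\Q$-Fano fibers, so it is already normal there.

Near a general point of $\cZ_t$ we have $u=x^{m_t}$ \'etale locally, for a
coordinate $x$. There $\cZ\times_CC'$ is given by $x^{m_t}=s^d$. This is the
union of the smooth branches $x=\zeta s^{d/m_t}$ with $\zeta^{m_t}=1$, and $s$
vanishes to order one on each branch. So $\Xs_{t'}$ is generically reduced.
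Being a Cartier divisor on a normal variety, it is reduced.

Let $\Sigma\subset C$ be a finite set containing $S$ and the branch points of
$\phi$, and let $\Sigma'$ be its reduced preimage. The map $\nu$ is \'etale over
$C\setminus\Sigma$ and all fibers of $\Xs$ are reduced, so the ramification
formula gives
\begin{equation}\label{e-ram}
K_{\Xs}+\Xs_{\Sigma'}=\nu^*(K_\cZ+\red\cZ_\Sigma),\qquad
K_{C'}+\Sigma'=\phi^*(K_C+\Sigma).
\end{equation}
Subtract the pullback of the second equality from the first. The fibers of $\cZ$
over $\Sigma\setminus S$ are reduced, so Theorem~\ref{t-model}(2) yields
\[
K_{\Xs/C'}=\nu^*(K_{\cZ/C}+\red\cZ_S-\cZ_S)=-\nu^*\cM.
\]
Thus $-K_{\Xs}$ is $\Q$-Cartier and ample over $C'$.

By \eqref{e-ram} and (P3), the pair $(\Xs,\Xs_{t'})$ is plt near $\Xs_{t'}$. By
(P2) this fiber is normal, hence irreducible since it is connected. By (P1) it
is klt, and by adjunction its anticanonical divisor is ample. So $\Xs\to C'$ is
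a $\Q$-Fano family.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s-proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $\cL$, $B$ and $(\cZ,\cM)$ from Theorem~\ref{t-model}, and $\phi$ and $\Xs$
from Proposition~\ref{p-base}. Over $\phi^{-1}(C^*)$, the $\Q$-Fano family
$(\Xs,-K_{\Xs/C'})$ is the base change of $(\cX,\cL)$. Substituting
$K_{\cX/C}=B-\cL$ and $K_{\Xs/C'}=-\nu^*\cM$ in \eqref{e-DF}, we obtain
\begin{align*}
2(n+1)V\cdot\DF(\cX/C,\cL)&=(n+1)\,B\cdot\cL^n-\cL^{n+1},\\
2(n+1)V\cdot\DF(\Xs/C',-K_{\Xs})&=-d\,\cM^{n+1}.
\end{align*}
This proves \eqref{e-identity}. The first term on its right side is
non-negative, since $B$ is effective and supported in fibers, on which $\cL$ is
ample. The second is non-negative by Proposition~\ref{p-volume}. The inequality
follows.

If equality holds, both terms vanish. From the first we get $B=0$, so
$\cL=-K_{\cX/C}$, and the fibers of $\cX$ are reduced by
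Theorem~\ref{t-model}(1). From the second we get $\cX\cong\cZ$. Hence $d=1$ and
$\cX\cong\Xs$, so $(\cX,\cL)\to C$ is a $\Q$-Fano family.
\end{proof}

\part{Application to K-stability}\label{part2}

\section{Introduction: special test configurations}

K-stability was introduced by Tian \cite{Tia97} in his work on
K\"ahler--Einstein metrics, using degenerations with normal central fiber.
Donaldson's algebraic definition \cite{Don02} allows any central fiber. Tian
conjectured that for Fano manifolds the additional degenerations are not needed.

Let $X$ be a $\Q$-Fano variety. A \emph{test configuration} of $(X,-K_X)$ is a
flat projective $\Gm$-equivariant morphism from a variety $\Xtc$ to
$\mathbb{A}^1$, together with a linearized relatively ample $\Q$-line bundle
$\Ltc$, whose fiber over $1$ is $(X,-K_X)$. It is \emph{special} if $\Xtc$ is
normal, $\Ltc\sim_\Q-K_{\Xtc}$, and $\Xtc_0$ is $\Q$-Fano. For sufficiently
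divisible $m$, let $a_0m^n+a_1m^{n-1}+\cdots$ be the dimension of
$H^0(\Xtc_0,m\Ltc)$, and let $b_0m^{n+1}+b_1m^n+\cdots$ be its total weight.
With the conventions of \cite{LX14},
\[
\DF(\Xtc,\Ltc)=(a_1b_0-a_0b_1)/a_0^2.
\]
The variety $X$ is \emph{K-semistable} if this number is always non-negative. It
is \emph{K-stable} (resp.\ \emph{K-polystable}) if, in addition, every normal
test configuration with $\DF=0$ is trivial (resp.\ has
$\Xtc\cong X\times\mathbb{A}^1$).

We quote two standard properties of this invariant.
\begin{enumerate}
\item[(T1)] Passing to the normalization does not increase $\DF$
\cite[5.1]{RT07}, \cite[3.15]{BHJ17}.
\item[(T2)] Let $\Xtc$ be normal. Glue it equivariantly to
$(X,-K_X)\times(\PP^1\setminus\{0\})$, with trivial action on the first factor,
to get its \emph{compactification} $(\cX,\cL)\to\PP^1$. Then
$\DF(\Xtc,\Ltc)=\DF(\cX/\PP^1,\cL)$ \cite{Wan12,Oda13}.
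\end{enumerate}

\begin{thm}[{Li--Xu \cite[Theorem 7]{LX14}}]\label{t-tc}
For every test configuration $(\Xtc,\Ltc)$ of $(X,-K_X)$ one can construct an
integer $d>0$ and a special test configuration $\Xst$ with
\[
\DF(\Xst,-K_{\Xst})\le d\cdot\DF(\Xtc,\Ltc).
\]
If $\Xtc$ is normal, equality holds only if $(\Xtc,\Ltc)$ is special.
\end{thm}

\begin{cor}[Tian's conjecture]\label{c-tian}
K-semistability, K-polystability and K-stability of a $\Q$-Fano variety can be
checked on special test configurations.
\end{cor}

\section{Proof of Theorem \ref{t-tc}}

\begin{proof}[Proof of Theorem~\ref{t-tc}]
By (T1) we may assume that $\Xtc$ is normal. Apply Part~\ref{part1} to its
compactification, with $C=\PP^1$ and $S=\{0\}$, choosing the resolution $\pi$ to
be equivariant \cite[3.9.1]{Kol07}. By (T2) and Theorem~\ref{main}, it suffices
to show that $\Xs$ is the compactification of a test configuration.

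As $\Gm$ is connected, it preserves each component of $T$, so $N$ is invariant.
In Section~\ref{ss-normalize} the $\Q$-line bundle $\cL$ was only twisted by a
pullback from $\PP^1$, that is, by a multiple of the invariant divisor $\cX_0$.
Hence a multiple of $L+\lambda N$ is a linearized line bundle. So $\Gm$ acts on
\[
\cZ=\Proj R(\cY/\PP^1,L+\lambda N),
\]
and the identification with $\cX$ over $\PP^1\setminus\{0\}$ is equivariant. The
auxiliary divisor $G$ does not appear in this description and need not be
invariant.

In Section~\ref{s-base} take for $u$ the coordinate of $\mathbb{A}^1$, so that
$\phi(s)=s^d$. The action $\tau\cdot(z,s)=(\tau^d\cdot z,\tau s)$ on
$\cZ\times_{\PP^1}\PP^1$ lifts to the normalization $\Xs$. Over
$\PP^1\setminus\{0\}$ the pair $(\Xs,-K_{\Xs/\PP^1})$ is
$(X,-K_X)\times(\PP^1\setminus\{0\})$, with trivial action on the first factor.
So it is the compactification of its restriction $\Xst$ to $\mathbb{A}^1$, which
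is a special test configuration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-tian}]
Suppose that $\DF\ge0$ for all special test configurations. By
Theorem~\ref{t-tc}, $X$ is K-semistable. If a normal test configuration has
$\DF=0$, then equality holds for it in Theorem~\ref{t-tc}, so it is special.
Thus the extra conditions in K-stability and K-polystability concern only
special test configurations.
\end{proof}

\begin{rem}
Condition \eqref{e-norm} says that the log canonical threshold of $\cX_0$ with
respect to $(\cX,-B)$ is $1$. So the Ding invariant of $(\Xtc,\Ltc)$, as defined
in \cite{Ber16,Fuj19}, equals $-\cL^{n+1}/((n+1)V)$, while that of $\Xst$ equals
$-d\,\cM^{n+1}/((n+1)V)$. Proposition~\ref{p-volume} therefore also recovers the
inequality ${\rm Ding}(\Xst)\le d\cdot{\rm Ding}(\Xtc,\Ltc)$ of
\cite{BBJ,Fuj19}.
\end{rem}

\end{document}
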